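\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Colouring $K_t$-Minor-Free Graphs with\\ Polylogarithmic Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.} A colouring has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. Hadwiger's Conjecture, recently disproved, asserted that $K_t$-minor-free graphs are $(t-1)$-colourable with clustering $1$. We prove that it holds up to polylogarithmic errors: for large $t$, every $K_t$-minor-free graph is $(t+\log^{13}t)$-colourable with clustering $\log^{19}t$. With $t+o(t)$ colours, the best previous bound was linear in $t$ even for the maximum degree of a monochromatic component. Our theorem holds for list colouring. In that setting it is best possible apart from the exponents, since we show that lists of size $t+t/\log t$ require clustering $\Omega(\log t/\log\log t)$.

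\section{Introduction}

Given a colouring of the vertices of a graph, a \emph{monochromatic component} is a maximal connected subgraph whose vertices all have the same colour. The colouring has \emph{clustering} $c$ if these components have at most $c$ vertices, and \emph{defect} $d$ if they have maximum degree at most $d$. A graph $G$ is \emph{$k$-choosable with clustering $c$} if, whenever each vertex $v$ is given a list $L(v)$ of at least $k$ colours, $G$ has a colouring from these lists with clustering $c$. Taking equal lists gives a $k$-colouring with clustering $c$. The survey \cite{Wood} covers these notions.

Much of the interest in clustered colouring comes from Hadwiger's Conjecture, that graphs with no $K_t$ minor are properly $(t-1)$-colourable. Kawarabayashi and Mohar \cite{KM} showed that $O(t)$ colours suffice if the clustering may depend on $t$. Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} showed that $t-1$ colours suffice with defect $O(t^2\log t)$, and that $t-2$ colours do not suffice for any defect. Van den Heuvel and Wood \cite{vdHW} reduced the defect to $t-2$, and also obtained $2t-2$ colours with clustering $\lceil\frac{t-2}{2}\rceil$. After further work \cite{DN,LW}, Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} obtained $t-1$ colours with clustering $f(t)$, where $f$ depends on the Graph Minor Structure Theorem. For a general excluded minor $H$, Norin, Scott, Seymour and Wood \cite{NSSW} tied the number of colours to the tree-depth of $H$, and Liu \cite{Liu} made this relationship linear.

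This line of work minimises the number of colours and treats the clustering as secondary. Events of 2026 make the clustering itself the central question. Hadwiger's Conjecture was disproved \cite{OAI1}, so some clustering is needed with $t-1$ colours. On the other hand, Norin and Steiner \cite{NS} proved that $K_t$-minor-free graphs are properly $O(t)$-colourable. The constant is now $30$ \cite{PW}, and a linear bound also holds for list colouring \cite{OAI2}, where at least $(2-o(1))t$ colours are needed \cite{Steiner}. So we ask how far from proper a colouring with about $t$ colours must be. As far as we know, no colouring of all $K_t$-minor-free graphs with $t+o(t)$ colours and defect $o(t)$ appears in the literature.

Our main result, proved in Section~\ref{sec:proof}, shows that polylogarithmic clustering is enough. Logarithms are natural.

\begin{thm}\label{main}
For all sufficiently large $t$, every $K_t$-minor-free graph is $(t+\log^{13}t)$-choosable with clustering $\log^{19}t$.
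\end{thm}

The graph may have any number of vertices, and the number of colours is within $O(\log^{13}t)$ of the lower bound $t-1$. We have not tried to optimise the exponents. The next result, proved in Section~\ref{sec:lower}, shows that the clustering cannot be made much smaller, even with considerably longer lists.

\begin{thm}\label{lower}
For all sufficiently large $t$ and every positive integer $c\leq\frac{\log t}{20\log\log t}$, some $K_t$-minor-free graph is not $(t+\frac{t}{21c})$-choosable with clustering $c$.
\end{thm}

Thus the least $f$ such that every $K_t$-minor-free graph is $(t+f)$-choosable with clustering $f$ is $(\log t)^{\Theta(1)}$. We do not reach exactly $t-1$ colours, and we do not decide whether constant clustering is possible for ordinary colouring; see Section~\ref{sec:conj}.

The proof of Theorem~\ref{main} colours the graph in rounds. A typical round colours a set $B$ of $t^{O(1)}$ vertices. The coloured neighbours of $B$ are of two kinds. The old ones form a clique in a minor that avoids $B$, and they cost one colour each. The recent ones were coloured in the last two rounds. They may be far more numerous than the colours, but we arrange that they cost each vertex only a constant fraction of what remains of its list. Section~\ref{sec:small} shows that these shortened lists suffice to colour $B$. Section~\ref{sec:decomp} provides the sets $B$.

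The division into old and recent neighbours goes back to the quasi-tree-partitions of Liu and Wood \cite{LW,LWq} for graphs of bounded treewidth. Treating surfaces apart from vortices follows \cite{DEMW}. We rely on the polynomial bounds in the Graph Minor Structure Theorem due to Gorsky, Seweryn and Wiederrecht \cite{GSW}, which were applied to colouring in \cite{BFSSZ}.

Graphs are finite and simple. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and we identify components with their vertex sets. The following definition is used throughout. A set $Q\subseteq V(G)\setminus C$ is \emph{rooted outside $C$} if $G-C$ has pairwise disjoint, pairwise adjacent connected sets $(J_x:x\in Q)$ with $x\in J_x$. This property is preserved when $Q$ or $C$ shrinks. If $G$ is $K_t$-minor-free, it implies $|Q|\leq t-1$.

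\section{Colouring a Small Set}\label{sec:small}

The goal of this section is Lemma~\ref{round}, which carries out one round of the colouring.

\subsection{Induced Subgraphs with Small Components}

We first show that allowing small components beats the greedy bound for independent sets by a large factor. The random contraction in the proof is of the kind used by K\"uhn and Osthus \cite{KO} and Buci\'c, Fox and Sudakov \cite{BFS}.

\begin{lem}\label{ratio}
Let $K\geq1$, let $b>2^{12}K^2$ be an integer, let $\lambda\geq4b$, and let $d:=K\lambda$. Let $J$ be an $n$-vertex graph with maximum degree at most $d$, all of whose minors have average degree at most $d$. Then $J$ has an induced subgraph on at least $n/\lambda$ vertices whose components have at most $b^2$ vertices.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that some non-empty set $A$ of at most $b^2$ vertices satisfies $|A\cup N(A)|\leq\lambda|A|$. Then apply induction to $J-(A\cup N(A))$ and add $A$. So assume that
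\begin{equation}\label{expand}
|N(A)|>(\lambda-1)|A|\qquad\text{whenever }1\leq|A|\leq b^2.
\end{equation}
Let $\mathcal S$ be a maximal family of disjoint connected sets of size $b$. The uncovered vertices induce components with fewer than $b$ vertices, so we are done if there are at least $n/2$ of them. Hence assume that $|\mathcal S|\geq n/(2b)$. We derive a contradiction by finding a dense minor.

Let $g:=\lfloor\lambda/(2b)\rfloor\geq\lambda/(4b)$. For each $S\in\mathcal S$, use \eqref{expand} to choose disjoint sets $A_1,\dots,A_g\subseteq N(S)$, each of size $b^2$. By \eqref{expand} again, $|N(A_i)\setminus S|\geq\lambda b^2/2$. For each $i$ and each $u\in N(A_i)\setminus S$, choose one neighbour $y\in A_i$ of $u$, and call $(S,y,u)$ a \emph{route}. There are at least
\[
\frac{n}{2b}\cdot\frac{\lambda}{4b}\cdot\frac{\lambda b^2}{2}=\frac{n\lambda^2}{16}
\]
routes. Each pair $(S,u)$ is in at most $g$ routes, and these have distinct middle vertices.

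Keep each member of $\mathcal S$ independently with probability $\frac12$. Make each vertex outside the kept sets a \emph{centre} independently with probability $1/b$. A vertex is \emph{active} if it is outside the kept sets, is not a centre, and is adjacent to at most $4d/b$ centres. Each active vertex independently joins at most one adjacent centre, choosing each with probability $q:=b/(4d)$. Contract each kept set, contract each centre with the vertices that joined it, and delete all other vertices. The resulting minor $J'$ has at most $2n/b$ vertices in expectation.

A route $(S,y,u)$ is \emph{open} if $S$ is kept, $u$ is a centre and $y$ is active. With probability at least $\frac18$, the set $S$ is kept and neither $y$ nor $u$ lies in a kept set. Given this, with probability at least $\frac1{2b}$, the vertex $u$ is a centre and $y$ is not. Given all this, Markov's inequality shows that $y$ is adjacent to at most $3d/b$ other centres with probability at least $\frac12$, and then $y$ is active since $d\geq b$. So each route is open with probability at least $1/(32b)$.

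Now fix the kept sets and the centres. If $(S,u)$ is in $x$ open routes, then $xq\leq gq\leq1$, so $S$ and $u$ are adjacent in $J'$ with probability at least $1-(1-q)^x\geq xq/2$. Therefore
\[
\frac{nd}{2^{12}K^2}=\frac{n\lambda^2}{16}\cdot\frac1{32b}\cdot\frac q2
\leq\mathbb E|E(J')|\leq\frac d2\,\mathbb E|V(J')|\leq\frac{nd}{b},
\]
which contradicts the choice of $b$.
\end{proof}

\subsection{Colouring beside a Rooted Clique}

From here until the end of Section~\ref{sec:proof}, $G$ is a $K_t$-minor-free graph, $t$ is large, and
\[
\ell:=\log t,\qquad a:=\lceil\ell^{13}\rceil,\qquad \sigma(v,Q):=t+a-|N(v)\cap Q|.
\]
Thus a list of size $t+a$ at $v$ has at least $\sigma(v,Q)$ colours that appear on no neighbour of $v$ in $Q$. If $Q$ is rooted outside some set, then $\sigma(v,Q)>a$.

A vertex with many neighbours in $Q$ has a short remaining list. The next lemma compensates for this: such vertices exclude a correspondingly small clique minor.

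\begin{lem}\label{scale}
Let $Q$ be rooted outside $B$, and let $j$ be a positive integer. If every vertex of $B$ has at least $t-j$ neighbours in $Q$, then $G[B]$ has no $K_m$ minor, where $m:=\lceil48j\ell\rceil$.
\end{lem}

\begin{proof}
Suppose that $B$ contains $m$ disjoint, pairwise adjacent connected sets, which we call branch sets. Then $t-j\leq|Q|<t$, and each branch set is non-adjacent to at most $j$ vertices of $Q$. So at most $2j$ vertices of $Q$ are adjacent to fewer than half of the branch sets. Let $Q_0$ consist of the other vertices of $Q$. Then $|Q_0|\geq t-3j$.

We greedily form $3j$ disjoint non-empty groups of branch sets, such that the union of each group is adjacent to every vertex of $Q_0$. While at most $m/4$ branch sets have been used, each vertex of $Q_0$ is adjacent to at least $m/4$ unused ones. Hence, for any subset of $Q_0$, some unused branch set is adjacent to at least a quarter of that subset. So each group needs at most $4\ell$ branch sets, and the groups together need at most $12j\ell\leq m/4$.

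The unions of the groups are connected and pairwise adjacent. With the sets witnessing that $Q_0$ is rooted outside $B$, they give a $K_t$ minor, a contradiction.
\end{proof}

We now colour $B$. The last conclusion below lets us protect the lists of polynomially many vertices that will be coloured later. Distributing the colours at random is a standard device \cite{Alon}.

\begin{lem}\label{round}
Fix $A\geq1$, and let $t$ be sufficiently large in terms of $A$. Let $Q$ be rooted outside $B$, where $|B|\leq t^A$. Suppose that each $v\in B$ has a list of at least $\sigma(v,Q)/10$ colours. Let $\mathcal L$ be a family of at most $t^A$ sets, each of at least $a/10$ colours. Then $G[B]$ has a colouring from the lists with clustering $\ell^{19}$, such that for each $\Lambda\in\mathcal L$ at least $|\Lambda|/3$ colours of $\Lambda$ are not used on $B$.
\end{lem}

\begin{proof}
For each power $j$ of $2$, let $B_j:=\{v\in B:j/2<\sigma(v,Q)\leq j\}$. At most $2\ell$ of these sets are non-empty, and each non-empty one has $a<j<2(t+a)$. Fix such a $j$, and let
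\[
K:=\ell^{4.7},\qquad b:=\lceil2^{13}K^2\rceil,\qquad \lambda_j:=j\ell^{-3.1},\qquad d_j:=K\lambda_j=j\ell^{1.6}.
\]
For large $t$ we have $\lambda_j\geq\ell^{9.9}\geq4b$ and $b^2\leq\ell^{19}$.

Kostochka \cite{Kos} and Thomason \cite{Tho} proved that $K_m$-minor-free graphs have average degree $O(m\sqrt{\log m})$. By Lemma~\ref{scale}, every minor of $G[B_j]$ therefore has average degree $O(j\ell^{3/2})$, which is at most $d_j/2$. In any induced subgraph of $G[B_j]$, at least half of the vertices have degree at most $d_j$. Applying Lemma~\ref{ratio} to these vertices, we find at least a $1/(2\lambda_j)$ fraction of the subgraph that induces components of size at most $b^2$. Remove this set and repeat. We obtain a partition of $B_j$ into at most $2\lambda_j\log|B|+1\leq3A\lambda_j\ell$ \emph{classes}, each inducing components of size at most $\ell^{19}$.

Independently give each colour to at most one class, so that each class in $B_j$ receives it with probability $60A\ell/j$. This is possible, because the probability that a colour is given to some class is at most
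\[
\sum_j3A\lambda_j\ell\cdot\frac{60A\ell}{j}\leq360A^2\ell^{-0.1}\leq\frac12 .
\]
A vertex of $B_j$ has more than $j/20$ colours in its list. The probability that none of them is given to its class is at most $e^{-3A\ell}=t^{-3A}$. For $\Lambda\in\mathcal L$, Hoeffding's inequality shows that more than two thirds of $\Lambda$ is given to classes with probability at most $e^{-|\Lambda|/18}\leq t^{-3A}$. So with positive probability none of these events occurs. Colour each vertex with a colour from its list that was given to its class. Every monochromatic component lies within one class, as required.
\end{proof}

\section{Decomposing a Minor-Free Graph}\label{sec:decomp}

The goal of this section is Lemma~\ref{partition}. We write a tree-decomposition as $(T,\beta)$, where $\beta(\tau)$ is the bag of the node $\tau$, and we let $\beta(M):=\bigcup_{\tau\in M}\beta(\tau)$. The \emph{adhesion set} of an edge $\tau\tau'$ of $T$ is $\beta(\tau)\cap\beta(\tau')$. The \emph{torso} $G_\tau$ is obtained from the subgraph induced by $\beta(\tau)$ by making a clique of the adhesion set of each edge at $\tau$.

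\subsection{Finding Rooted Cliques}

The next two lemmas use the contraction argument of Edwards et al.~\cite{EKKOS}. Say that a connected set $F$ disjoint from $Z$ \emph{links} a pair of vertices of $Z$ if both lie in $N(F)$. Suppose that $Q\subseteq Z$, and that the pairs in $Q$ are linked by pairwise disjoint sets, one for each pair, all disjoint from $C\cup Z$, where $C\cap Z=\emptyset$. Adding each set to one end of its pair shows that $Q$ is rooted outside $C$.

\begin{lem}\label{few}
Let $\mathcal C$ be a family of disjoint connected sets in $G-Z$. For all but at most $|Z|^2$ sets $C\in\mathcal C$, the set $N(C)\cap Z$ is rooted outside $C$.
\end{lem}

\begin{proof}
Take a maximal matching between members of $\mathcal C$ and pairs in $Z$, in which each matched member links its pair. If $C$ is unmatched, then every pair in $N(C)\cap Z$ is matched to another member of $\mathcal C$.
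\end{proof}

The second lemma combines this with the Erd\H{o}s--P\'osa argument for tree-decompositions \cite{RS5}, which is also the starting point of \cite{NSSW}.

\begin{lem}\label{split}
Let $C\neq\emptyset$ and $Z$ be disjoint vertex sets, and let $(T,\beta)$ be a tree-decomposition of $G[C]$. There is a set $M$ of at most $|Z|^2+2$ nodes such that
\begin{itemize}
\item $\beta(M)\neq\emptyset$, and $M$ contains every node of degree at least $3$ in the minimal subtree $T_M$ containing $M$, so that each component of $T-M$ has at most two neighbours in $M$;
\item for each component $C'$ of $G[C]-\beta(M)$, the set $N(C')\cap Z$ is rooted outside $C'$.
\end{itemize}
\end{lem}

\begin{proof}
Root $T$, and let $V_\tau$ be the union of the bags at $\tau$ and its descendants. Let $R_0:=C$. At step $i\geq1$, choose a deepest node $\tau_i$ such that $R_{i-1}\cap V_{\tau_i}$ contains a connected set $F_i$ that links a pair $e_i\subseteq Z$ different from $e_1,\dots,e_{i-1}$. Let $R_i:=R_{i-1}\setminus V_{\tau_i}$. Stop when there is no such node. There are at most $\binom{|Z|}{2}$ steps, and the sets $F_i$ are disjoint.

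Take the nodes $\tau_i$ and one node with a non-empty bag. Add the nodes of degree at least $3$ in the minimal subtree containing them, and call the result $M$. This at most doubles the number of nodes, so $|M|\leq|Z|^2+2$.

Let $C'$ be a component of $G[C]-\beta(M)$. For each $i$, either $C'$ is disjoint from $V_{\tau_i}$, or $C'\subseteq V_\tau$ for a child $\tau$ of $\tau_i$. Suppose that the second case first occurs at step $i$. Then $C'\subseteq R_{i-1}$, so $C'$ is disjoint from $F_1,\dots,F_{i-1}$. Since $\tau_i$ was deepest, every pair in $N(C')\cap Z$ is among $e_1,\dots,e_{i-1}$. If the second case never occurs, then $C'$ is disjoint from every $F_i$, and every pair in $N(C')\cap Z$ is some $e_i$ because the process stopped. In both cases $N(C')\cap Z$ is rooted outside $C'$.
\end{proof}

\subsection{Surfaces and Vortices}

A graph is \emph{$p$-almost-embeddable} if, after deleting a set of at most $p$ \emph{apex} vertices, it equals $G_0\cup G_1\cup\dots\cup G_s$ with $s\leq p$, where the following hold. The graph $G_0$ is embedded in a surface of Euler genus at most $p$. The \emph{vortices} $G_1,\dots,G_s$ meet each other only within $G_0$. For each $i\geq1$, the vertices $x_1,\dots,x_m$ of $G_0\cap G_i$ lie in this order on the boundary of a disc, and $G_i$ has a path-decomposition $(W_1,\dots,W_m)$ of width at most $p$ with $x_h\in W_h$ for each $h$. The interiors of the discs are disjoint from each other and from $G_0$.

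\begin{thm}[Robertson and Seymour \cite{RS16}; bounds from \cite{GSW}]\label{gmst}
There is a polynomial $p$ such that every $K_t$-minor-free graph has a tree-decomposition whose torsos are subgraphs of $p(t)$-almost-embeddable graphs.
\end{thm}

We need only the following consequence.

\begin{lem}\label{torso}
There is a polynomial $w=w(t)$ such that every $K_t$-minor-free graph has a tree-decomposition in which each torso $G_\tau$ has disjoint vertex sets $A_\tau$ and $I_\tau$ with these properties:
\begin{itemize}
\item $|A_\tau|\leq w$, and $G_\tau-I_\tau$ has treewidth at most $w$;
\item the vertices of $I_\tau$ and their neighbours induce a $6$-degenerate subgraph of $G_\tau-A_\tau$.
\end{itemize}
Consequently, every adhesion set has at most $w+7$ vertices, and at most $7$ of its vertices lie in any one set $I_\tau$ with $\tau$ an end of the corresponding edge.
\end{lem}

\begin{proof}
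The two properties pass to subgraphs, so consider a $p$-almost-embeddable graph. Let $R$ be the vertex set of the largest subgraph of $G_0$ with minimum degree at least $7$, or the empty set if there is none. Euler's formula gives $|R|\leq6p$, and $G_0-R$ is $6$-degenerate. Let $U$ be the set of vertices of $G_0$ that are in a vortex or are adjacent in $G_0$ to a vertex of a vortex. Let $A_\tau$ consist of $R$ and the apex vertices, and let $I_\tau:=V(G_0)\setminus(U\cup R)$. No vertex of $I_\tau$ has a neighbour in a vortex, so the second property holds.

For the treewidth bound, start with $G_0[U]$. Inside each disc, draw the path $x_1\dots x_m$ and a new vertex adjacent to $x_1,\dots,x_m$. Every vertex of the resulting embedded graph is within distance $2$ of one of at most $p$ new vertices, so each component has radius at most $5p$. A connected graph of Euler genus $g$ and radius $r$ has treewidth $O((g+1)r)$ \cite{Epp}. So this graph has a tree-decomposition of width $O(p^2)$. In each bag, delete the new vertices, add the vortex bag $W_h$ whenever $x_h$ is present, and add $A_\tau$. The indices $h$ for which $W_h$ contains a given vertex form an interval, and hence a subpath of $x_1\dots x_m$. Thus we obtain a tree-decomposition, of width polynomial in $p$, of the graph with $I_\tau$ deleted.

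Finally, an adhesion set at $\tau$ is a clique in $G_\tau$. If it avoids $I_\tau$, it has at most $w+1$ vertices. Otherwise it has at most $7$ vertices outside $A_\tau$.
\end{proof}

\begin{lem}\label{partition}
Let $C$ be a non-empty vertex set, and let $Z:=N(C)$. There are disjoint sets $B,I,P\subseteq C$, not all empty, with the following properties. Here $C_1:=C\setminus(B\cup I)$, and the components of $G[C]-(B\cup I\cup P)$ are called \emph{pendant sets}.
\begin{enumerate}
\item[(a)] $|B|\leq4(w+7)(|Z|^2+2)$.
\item[(b)] The edges of $G[I\cup P]$ with an end in $I$ form a $6$-degenerate graph.
\item[(c)] For each component $C'$ of $G[C_1]$, the set $N(C')\cap Z$ is rooted outside $C'$.
\item[(d)] Each pendant set has at most $2w+14$ neighbours in $C$, and at most $7$ in $I$.
\item[(e)] $G[C_1]$ has a tree-decomposition in which each bag consists of at most $w+1$ vertices of $P$ and at most one pendant set, and a bag containing a pendant set $D$ contains $N(D)\cap P$.
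\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{torso} to $G[C]$, and apply Lemma~\ref{split} to the resulting decomposition $(T,\beta)$ to obtain $M$. Let $B_0$ be the union of the sets $A_\tau$ for $\tau\in M$ and the adhesion sets of the edges of $T_M$ that have an end in $M$. There are at most $2|M|$ such edges, so $|B_0|\leq3(w+7)|M|$.

The sets $\beta(\tau)\setminus B_0$, for $\tau\in M$, are pairwise disjoint and pairwise non-adjacent, since $B_0$ contains an adhesion set on the path between any two nodes of $M$. Let $H$ be the disjoint union of the graphs $G_\tau-B_0$ for $\tau\in M$. Then $H$ contains the subgraph of $G$ induced by $V(H)$. Let $I:=\bigcup_{\tau\in M}I_\tau\setminus B_0$ and $P_0:=V(H)\setminus I$. The edges of $H$ with an end in $I$ form a $6$-degenerate graph, and $H[P_0]$ has treewidth at most $w$.

We will have $B\cup I\cup P=\beta(M)$, so the pendant sets are the components of $G[C]-\beta(M)$. A pendant set $D$ lies in the bags of one component of $T-M$. Its neighbours in $C$ lie in the adhesion sets of the at most two edges from that component to $M$. If there are two such edges, both belong to $T_M$, and all these neighbours lie in $B_0$. If there is one, then $N(D)\cap V(H)$ is a clique of $H$, with at most $7$ vertices in $I$. This proves (d), and shows that $N(D)\cap P_0$ is always a clique of $H$.

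Take a tree-decomposition of $H[P_0]$ of width at most $w$. For each pendant set $D$, attach a leaf with bag $D\cup(N(D)\cap P_0)$ to a node whose bag contains the clique $N(D)\cap P_0$. This gives a tree-decomposition of $G[C\setminus(B_0\cup I)]$. Apply Lemma~\ref{split} to it and $Z$ to obtain $M'$, taking $M':=\emptyset$ if this graph is empty. Move the vertices of $P_0$ in the bags of $M'$ from $P_0$ to $B_0$, and call the resulting sets $P$ and $B$. Then (a), (b) and (e) hold.

A component of $G[C_1]$ is either a component left after deleting the bags of $M'$, or a pendant set contained in one of those bags. In the first case (c) follows from the choice of $M'$, and in the second from the choice of $M$.
\end{proof}

\section{Proof of the Upper Bound}\label{sec:proof}

Fix lists $L(v)$ of size $t+a$ for the vertices of $G$. In a partial colouring, a colour is \emph{free} at an uncoloured vertex $v$ if it belongs to $L(v)$ and appears on no neighbour of $v$. We only ever assign free colours. So no monochromatic component grows after it has been created.

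Let $W:=t+2w+14$. For each non-empty set $C$ with $|N(C)|\leq W$, fix sets $B,I,P$ and a tree-decomposition as in Lemma~\ref{partition}. Let $I_0$ be the set of vertices in $I$ with at least $t$ neighbours in $N(C)\cup B$, and define
\[
Y(C):=B\cup I_0 .
\]
Lemma~\ref{few}, applied to the singletons in $I$, gives $|I_0|\leq(W+|B|)^2$. So $|Y(C)|$ is bounded by a polynomial in $t$. Note that $Y(C)$ does not depend on any colouring.

The next lemma says that a colouring extends to $C$ provided that the vertices of $Y(C)$ have enough free colours. Theorem~\ref{main} is the case $C=V(G)$ and $Q=\emptyset$.

\begin{lem}\label{extend}
Let $C$ be a non-empty set with $|N(C)|\leq W$, and let $Q\subseteq N(C)$ be rooted outside $C$. Suppose that $N(C)$ is coloured, $C$ is uncoloured, and each $v\in Y(C)$ has at least $\sigma(v,Q)/10$ free colours. Then $C$ can be coloured from the lists so that every monochromatic component meeting $C$ lies in $C$ and has at most $\ell^{19}$ vertices.
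\end{lem}

\begin{proof}
We use induction on $|C|$, with the notation of Lemma~\ref{partition}. Every polynomial bound below is obtained from $t$ and $w$ by a fixed number of additions and multiplications, and does not depend on the depth of either induction. Hence one absolute constant $A$ serves for all applications of Lemma~\ref{round}.

By (c) and (d), each pendant set $D$ has $|N(D)|\leq W$. So $Y(D)$ is defined.

\medskip\noindent\textbf{Subproblems.} Let $W':=t+4(w+7)(W^2+2)$. A \emph{subproblem} is a pair $(C',Q')$ such that
\begin{itemize}
\item $C'$ is a non-empty subset of $C_1$ and is a union of pendant sets and vertices of $P$;
\item $Z':=N(C')\setminus I$ has at most $W'$ vertices, none of them in a pendant set;
\item $Q'\subseteq Z'$ is rooted outside $C'$.
\end{itemize}
For each such $C'$, restrict the tree-decomposition in (e) to $C'$, and apply Lemma~\ref{split} with the set $Z'$ to fix a set $M$ of nodes. Let $B'$ be the set of vertices of $P$ in the bags of $M$, and let $\mathcal D'$ be the family of pendant sets in these bags. Define
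\[
Y'(C'):=B'\cup\bigcup_{D\in\mathcal D'}Y(D).
\]
Since $|M|\leq W'^2+2$, the size of $Y'(C')$ is bounded by a polynomial in $t$. This set, too, does not depend on any colouring.

\begin{claim}
Let $(C',Q')$ be a subproblem. Suppose that $Z'$ is coloured, $C'\cup I$ is uncoloured, and each $v\in Y'(C')$ has at least $\sigma(v,Q')/3$ free colours. Suppose also that at most $42$ colours are forbidden at each vertex of $P$. Then $C'\cap P$ can be coloured, avoiding the forbidden colours, so that:
\begin{enumerate}
\item[(i)] every monochromatic component meeting $C'$ lies in $C'$ and has at most $\ell^{19}$ vertices;
\item[(ii)] for each pendant set $D\subseteq C'$ there is a set $Q_D\subseteq N(D)$, rooted outside $D$, such that each $v\in Y(D)$ still has at least $\sigma(v,Q_D)/9$ free colours.
\end{enumerate}
\end{claim}

We prove the claim by induction on $|C'|$. Let $C''$ be a component left after deleting the bags of $M$ from $G[C']$. It is a union of pendant sets and vertices of $P$. By (e), it is not adjacent to any member of $\mathcal D'$. Hence $Z'':=N(C'')\setminus I$ is contained in $Z'\cup B'$. By Lemma~\ref{split}, $Z''\cap Z'$ is rooted outside $C''$, and $Z''\cap B'$ lies in at most two bags. Thus $|Z''|\leq t+2w+2\leq W'$.

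Call $C''$ \emph{exceptional} if $Z''$ is not rooted outside $C''$. Let $Q'':=Z''\cap Z'$ if $C''$ is exceptional, and $Q'':=Z''$ otherwise. In both cases $(C'',Q'')$ is a subproblem. By Lemma~\ref{few}, at most $|Z'\cup B'|^2$ components are exceptional.

Let $\mathcal L$ consist of the current sets of free colours at the following vertices:
\begin{itemize}
\item the vertices of $Y(D)$, for $D\in\mathcal D'$;
\item the vertices of $Y'(C'')$, for exceptional $C''$.
\end{itemize}
There are polynomially many of these. A vertex $v$ of the first kind has at least $\sigma(v,Q')/3$ free colours by assumption. A vertex $v$ of the second kind has at least $\sigma(v,Q'')$, since all its coloured neighbours lie in $Q''$. Each $v\in B'$ has at least $\sigma(v,Q')/3-42\geq\sigma(v,Q')/10$ colours that are free and not forbidden. Colour $B'$ with such colours by Lemma~\ref{round}, using $Q'$ and $\mathcal L$.

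For $D\in\mathcal D'$, let $Q_D:=N(D)\cap Q'$. Each $v\in Y(D)$ now has at least $\sigma(v,Q')/9=\sigma(v,Q_D)/9$ free colours. All neighbours of $D$ outside $I$ are already coloured, so (ii) holds for $D$ and continues to hold.

If $C''$ is exceptional, then each $v\in Y'(C'')$ now has at least $\sigma(v,Q'')/3$ free colours. If $C''$ is not exceptional, then all coloured neighbours of each $v\in C''$ lie in $Q''$, so $v$ has at least $\sigma(v,Q'')$ free colours. The components $C''$ are pairwise non-adjacent and smaller than $C'$. Applying induction to each $(C'',Q'')$ proves the claim.

We now colour $C$ in four steps.

\medskip\noindent\textbf{Step 1: colouring $B$.} Let $C'$ be a component of $G[C_1]$, and let $Z':=N(C')\setminus I\subseteq Z\cup B$. By (a) and (c), $|Z'|\leq W'$. Call $C'$ \emph{exceptional} if $Z'$ is not rooted outside $C'$. Let $Q':=Z'\cap Z$ if $C'$ is exceptional, and $Q':=Z'$ otherwise. By (c), $(C',Q')$ is a subproblem. By Lemma~\ref{few}, at most $|Z\cup B|^2$ components are exceptional.

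Let $\mathcal L$ consist of the current sets of free colours at the vertices of $I_0$, and at the vertices of $Y'(C')$ for exceptional $C'$. The former sets have size at least $a/10$ by assumption. The latter have size at least $\sigma(v,Q')$, where $v$ is the vertex in question. Colour $B$ with free colours by Lemma~\ref{round}, using $Q$ and $\mathcal L$.

As in the claim, for every component $C'$ of $G[C_1]$, each $v\in Y'(C')$ now has at least $\sigma(v,Q')/3$ free colours. Each vertex of $I_0$ has at least $a/30$ free colours. Each vertex of $I\setminus I_0$ has fewer than $t$ coloured neighbours, so it has more than $a$ free colours. In particular, every vertex of $I$ has at least $49$ free colours.

\medskip\noindent\textbf{Step 2: reserving colours for $I$, and colouring $P$.} By (b), we can order $I\cup P$ so that each vertex is joined to at most six earlier vertices by edges with an end in $I$. In this order, choose for each $v\in I$ a set $R(v)$ of seven free colours, disjoint from $R(u)$ for every earlier neighbour $u\in I$. This is possible since $49-6\cdot7=7$.

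At each $x\in P$, forbid the colours in $R(u)$ for all earlier neighbours $u\in I$ of $x$. At most $42$ colours are forbidden at $x$. Colour $P$ by applying the claim to $(C',Q')$ for each component $C'$ of $G[C_1]$.

\medskip\noindent\textbf{Step 3: colouring $I$.} Give each $v\in I$ a colour from $R(v)$ that appears on none of its at most six earlier neighbours in $P$. Its later neighbours in $P$ avoided $R(v)$. Its neighbours in $I$ use sets disjoint from $R(v)$. Its neighbours in $Z\cup B$ were coloured before $R(v)$ was chosen. So $v$ has no neighbour of its own colour.

\medskip\noindent\textbf{Step 4: colouring the pendant sets.} Let $D$ be a pendant set. Now $N(D)$ is coloured. By (d), Step~3 removed at most seven free colours from each vertex of $D$. By (ii), each $v\in Y(D)$ has at least $\sigma(v,Q_D)/9-7\geq\sigma(v,Q_D)/10$ free colours. Since $B\cup I\cup P\neq\emptyset$, we have $|D|<|C|$. Apply induction to $D$ and $Q_D$. Distinct pendant sets are non-adjacent, so this completes the colouring of $C$.
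\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{lower}. The construction adapts the counterexamples to the list version of Hadwiger's Conjecture due to Bar\'at, Joret and Wood \cite{BJW} and Steiner \cite{Steiner}. In particular, the use of two randomly joined cliques comes from \cite{Steiner}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $m:=\lfloor t/4\rfloor$, $h:=\lceil m/(5c)\rceil$ and $p:=1/(30c)$. For large $t$ we have $h\geq t/(21c)$ and $30c\leq\log t$. The latter gives
\[
p^{10c}\geq(\log t)^{-10c}\geq t^{-1/2}.
\]
Take disjoint cliques $S$ and $Q_0$ of sizes $m$ and $3m$. Make each pair in $S\times Q_0$ non-adjacent with probability $p$ and adjacent otherwise, independently. By Chernoff's inequality, with probability $1-o(1)$ every vertex of $S$ has at most $6mp\leq h$ non-neighbours.

Next we show that with probability $1-o(1)$ there is no $K_{3m+h}$ minor. Consider the branch sets of such a minor. At most $3m$ of them meet $Q_0$, so at least $h$ lie within $S$. At least $h/2$ of these have size at most $2m/h\leq10c$. Also, at most $m$ branch sets meet $S$, so at least $2m$ lie within $Q_0$. Since $|Q_0|=3m$, at least $m$ of these are single vertices. Thus there are $\lceil h/2\rceil$ disjoint non-empty subsets of $S$, each of size at most $10c$, and $m$ vertices of $Q_0$, such that each subset is adjacent to each of these vertices. There are at most $(m+1)^m2^{3m}$ choices of the subsets and vertices. Each choice succeeds with probability at most
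\[
(1-p^{10c})^{mh/2}\leq\exp\big(-\tfrac12mh\,t^{-1/2}\big).
\]
Since $h\geq t/\log t$ for large $t$, the union bound is $o(1)$.

Fix a graph with both properties, and add $t-3m-h$ dominant vertices. Let $Q$ consist of $Q_0$ and the new vertices. The resulting graph has no $K_t$ minor, $Q$ is a clique of size $t-h$, and every vertex of $S$ has at least $t-2h$ neighbours in $Q$.

Give the vertices of $Q$ pairwise disjoint lists of size $t+h$, and let $\Gamma$ be a set of $3h$ further colours. For each colouring $\psi$ of $Q$ from its lists, take $ct$ new copies of $S$, each joined to $Q$ in the same way as $S$. Give a vertex $v$ in such a copy the list $\Gamma\cup\psi(N(v)\cap Q)$, which has at least $t+h$ colours. The graph formed by $Q$ and all the copies is obtained by gluing $K_t$-minor-free graphs along the clique $Q$, so it is $K_t$-minor-free.

Suppose that it has a colouring from these lists with clustering $c$, and let $\psi$ be the colouring of $Q$. Each vertex of $Q$ has fewer than $c$ neighbours of its own colour. Hence one of the $ct$ copies made for $\psi$ contains no vertex with the same colour as a neighbour in $Q$. This copy is a clique of size $m$ that uses only colours in $\Gamma$. Thus $m\leq3hc\leq\frac35m+3c$, which is false for large $t$.
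\end{proof}

\section{Two Conjectures}\label{sec:conj}

The additive term in Theorem~\ref{main} comes from sharing the colours at random between classes and between rounds, which needs every remaining list to be long. We expect that it can be removed.

\begin{conj}
Every $K_t$-minor-free graph is $(t-1)$-choosable with clustering $(\log t)^{O(1)}$.
\end{conj}

The construction in Section~\ref{sec:lower} makes essential use of lists: vertices with different neighbourhoods in $Q$ are left with the same set $\Gamma$. In an ordinary colouring, a vertex may reuse any colour of $Q$ that appears on none of its neighbours. This suggests the following replacement for Hadwiger's Conjecture.

\begin{conj}\label{const}
There is an absolute constant $c$ such that, for every $t\geq2$, every $K_t$-minor-free graph is $(t-1)$-colourable with clustering $c$.
\end{conj}

The counterexample in \cite{OAI1} shows that $c\geq2$. Theorem~\ref{lower} shows that Conjecture~\ref{const}, and even its weakening to $t+o(t)$ colours, cannot be proved by any method that also applies to list colouring.

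\end{document}
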